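\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title[Finitely constrained groups as closures of automaton groups]{Finitely constrained groups as closures of just infinite automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every level-transitive, topologically finitely generated, finitely constrained group $G$ of rooted tree automorphisms is, up to conjugation and passage to a power of the alphabet, the closure of a just infinite, regular branch group $\Gamma$ generated by a finite automaton. If $G$ is not virtually pro-$p$, then $\Gamma$ may be chosen so that $G$ is its profinite completion. If $G$ has null fixed-point proportion, for instance if $G$ is super strongly fractal, then $\Gamma$ may also be chosen contracting. An example shows that contraction cannot be achieved in general.
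\end{abstract}

\maketitle

\section{Introduction and main results}

A finitely constrained group, or group of finite type, is a compact group of automorphisms of a regular rooted tree $X^*$ defined by finitely many forbidden patterns. The notion is due to Grigorchuk~\cite{G05}, and the model example is the closure of the first Grigorchuk group. In that example the patterns come from a dense subgroup that is generated by a finite automaton and is contracting, regular branch and just infinite. More generally, the closure of any finitely generated, self-similar, regular branch group is finitely constrained~\cite[Theorem~3]{S07}, and it is of course level-transitive and topologically finitely generated.

We prove a converse, in which the discrete group is built from the patterns. Automorphisms of $X^*$ will also be regarded as automorphisms of the tree over the alphabet $X^n$.

\begin{theorem}\label{t:main}
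Let $G\leq\Aut(X^*)$ be a level-transitive, topologically finitely generated, finitely constrained group. There exist $n\geq1$, $\alpha\in\Aut(X^*)$ and a dense subgroup $\Gamma$ of $\alpha^{-1}G\alpha$ with the following properties.
\begin{enumerate}
\item Over the alphabet $X^n$, the group $\Gamma$ is a just infinite, regular branch automaton group.
\item If $G$ is not virtually pro-$p$ for any prime $p$, then $\Gamma$ has the congruence subgroup property. In particular, $G$ is isomorphic to the profinite completion of $\Gamma$.
\end{enumerate}
\end{theorem}

The \emph{fixed-point proportion} of $G$ is the Haar measure of the set of elements that fix an infinite ray.

\begin{theorem}\label{t:contracting}
If, in addition, the fixed-point proportion of $G$ is $0$, then the group $\Gamma$ in Theorem~\ref{t:main} may be chosen contracting. This applies whenever $G$ is super strongly fractal, and in that case one may take $\alpha=1$.
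\end{theorem}

\begin{theorem}\label{t:example}
There is a level-transitive, topologically finitely generated, finitely constrained group that is not conjugate to the closure of a contracting group over any power of its alphabet.
\end{theorem}

Topological finite generation is clearly necessary in Theorem~\ref{t:main}, and it is a real restriction. Grigorchuk asked when it holds~\cite[Problem~7.3(i)]{G05}, Bondarenko and Samoilovych gave a criterion~\cite{BS}, and Penland and \v{S}uni\'c showed that it fails for the binary groups of maximal Hausdorff dimension~\cite{PS}. On the binary tree every infinite self-similar group is level-transitive (see~\cite{PS}), so there Theorem~\ref{t:main} covers all infinite, topologically finitely generated, finitely constrained groups.

Two earlier results are closest to ours. \v{S}uni\'c~\cite[Theorem~1]{S11} showed that a finitely constrained group is the closure of a \emph{countable} regular branch group, which may be taken contracting if the patterns are already known to come from a contracting group. Bondarenko and Samoilovych~\cite[Remark~1]{BS} found a dense automaton subgroup under the hypotheses of Theorem~\ref{t:main}, with no claim that it is regular branch, just infinite or contracting. More recently, Radi~\cite{R} identified dense automaton subgroups for many patterns of small size. The properties in Theorem~\ref{t:main} do not pass from a closure to its dense subgroups. For instance, the Hanoi towers group is not just infinite and lacks the congruence subgroup property~\cite{BSZ}, although its closure is just infinite~\cite{R}.

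Two questions are left open. We do not know whether one can always take $n=1$. We also do not obtain the congruence subgroup property when $G$ is virtually pro-$p$, and in particular we do not obtain it on the binary tree.

Sections~\ref{s:trees} and~\ref{s:constrained} contain background and preliminary lemmas. The group $\Gamma$ is then built in three stages. In Section~\ref{s:random} we realize the patterns by an automaton, using the Lov\'asz local lemma to obtain contraction (Proposition~\ref{p:start}). In Section~\ref{s:commutator} we adjoin a generator that turns certain limits of products of commutators into actual products of commutators (Proposition~\ref{p:commutator}). In Section~\ref{s:branch} we adjoin a generator that makes the group regular branch, and we prove the three theorems.

\section{Groups of rooted tree automorphisms}\label{s:trees}

\subsection{Sections, automata and branching}

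Let $X$ be a finite alphabet with $|X|\geq2$. Automorphisms of $X^*$ act on the left. The \emph{section} $g|_v$ is defined by $g(vu)=g(v)g|_v(u)$, and the chain rule reads $(gh)|_v=g|_{h(v)}h|_v$. We write $[g,h]=ghg^{-1}h^{-1}$. For a group $H$, we denote by $H'$ its abstract commutator subgroup.

Let $\delta_v(h)$ be the automorphism that acts as $h$ on the subtree at $v$ and trivially elsewhere. Then
\begin{equation}\label{e:conj}
 g\,\delta_v(h)\,g^{-1}=\delta_{g(v)}\bigl(g|_v\,h\,(g|_v)^{-1}\bigr).
\end{equation}
For $H\leq\Aut(X^*)$, put $H^{X^n}=\prod_{v\in X^n}\delta_v(H)$.

A group $\Gamma\leq\Aut(X^*)$ is \emph{self-similar} if it contains the sections of its elements. An automorphism is \emph{finite-state} if it has finitely many sections. An \emph{automaton group} is a finitely generated self-similar group of finite-state automorphisms. A self-similar group is \emph{contracting} if it has a finite subset $\mathcal N$, closed under sections, that contains all sufficiently deep sections of each element. We call any such set a \emph{nucleus}. See~\cite{N} for these notions.

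A level-transitive self-similar group is \emph{regular branch} over a subgroup $M$ of finite index if $M^X\leq M$. It is \emph{super strongly fractal} if, for every vertex $v$, each element of the group is the section at $v$ of an element that fixes the whole level of $v$. An infinite group is \emph{just infinite} if its nontrivial normal subgroups have finite index. A group of tree automorphisms has the \emph{congruence subgroup property} if each subgroup of finite index contains a level stabilizer. Its closure is then its profinite completion.

Every nontrivial normal subgroup of a level-transitive group contains the commutator subgroup of some rigid level stabilizer~\cite[proof of Theorem~4]{G00}. We use this in the following form.

\begin{lemma}\label{l:normal}
Let $\Gamma$ be level-transitive and let $H^X\leq H\leq\Gamma$. Every nontrivial normal subgroup of $\Gamma$ contains $(H')^{X^n}$ for some $n$.
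\end{lemma}

\subsection{A criterion for contraction}

A word $v$ \emph{kills} an automorphism $g$ if $g|_v=1$, and it kills a set if it kills each of its elements. We call $g$ \emph{thin} if the proportion of words in $X^n$ that kill $g$ tends to $1$. The thin automorphisms form a self-similar group, and any finite set of them is killed by some word.

\begin{lemma}\label{l:contraction}
Let $\Lambda$ be a self-similar group of thin finite-state automorphisms. Let $S$ be a finite set of automorphisms, $\|\cdot\|$ the word length in $\langle S\rangle$, $Y$ a proper subset of $X$, and $L\geq1$. Assume that, whenever $g\in\langle S\rangle$, $\|g\|\leq2L$, $x\in X$ and $g|_x\notin\Lambda$, we have
\[
 x\in Y,\qquad g|_x\in\langle S\rangle,\qquad \bigl\|g|_x\bigr\|\leq\max(L,\|g\|-1).
\]
Then $\langle\Lambda,S\rangle$ is a self-similar group of thin finite-state automorphisms. If $\Lambda$ is contracting and has a nucleus $\mathcal N$ killed by every letter of $Y$, then $\langle\Lambda,S\rangle$ is contracting.
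\end{lemma}

\begin{proof}
Let $B$ be the ball of radius $2L$ in $\langle S\rangle$. Every section of an element of $B$ lies in $B$ or is a section of one of finitely many elements of $\Lambda$. On level $n$, at most $|Y|^n$ of its sections lie outside $\Lambda$. This proves the first claim.

For the second, note that if $b\in B$ and $b|_x\notin\Lambda$, then also $b(x)\in Y$, by the assumption applied to $b^{-1}$. Fix $g\in\langle\Lambda,S\rangle$ and a ray. Among all vertices $v$ on the ray and all expressions
\[
 g|_v=f_0b_1f_1\cdots b_kf_k,\qquad f_i\in\Lambda,\quad b_i\in B,
\]
choose one with $k$ minimal. Continue along the ray, taking sections factor by factor. By minimality, the sections of the $b_i$ never lie in $\Lambda$. Hence they stay in $B$, they read and write only letters of $Y$, and eventually they have length at most $L$.

If $k\geq1$, each $f_i$ is adjacent to some $b_j$, so either it reads or it writes only letters of $Y$. All sufficiently long words over $Y$ kill $f_i$ and $f_i^{-1}$, so the sections of $f_i$ are eventually trivial. If $k\geq2$, two adjacent factors then combine into a single element of $B$, which is a contradiction. Thus $k\leq1$, and some section of $g$ along the ray lies in $\mathcal N\cup B$. By compactness, all sufficiently deep sections of $g$ belong to the finite set of sections of elements of $\mathcal N\cup B$.
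\end{proof}

\section{Finitely constrained groups and admissible subgroups}\label{s:constrained}

\subsection{Branching subgroups}

Let $P$ be a group of automorphisms of the finite tree of depth $d$. The \emph{finitely constrained group} $G$ defined by the patterns $P$ of size $d$ consists of the automorphisms all of whose sections act on that finite tree as elements of $P$. It is closed and self-similar, and its level stabilizers satisfy $G_{j+1}=G_j^X$ for $j\geq d-1$.

An open normal subgroup $K$ of a closed self-similar group $G$ is \emph{branching} if $K^X\leq K$. A closed self-similar group has a branching subgroup if and only if it is finitely constrained (\cite[Proposition~7.5]{G05} and~\cite[Theorem~3]{S07}). If $K$ is branching, the subgroups $K^{X^n}$ are open and normal in $G$. Moreover, if the sections of $g\in G$ on level $n$ are replaced by other elements of their $K$-cosets, the result lies in $gK^{X^n}\subseteq gK$.

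\begin{lemma}\label{l:recursion}
Let $K$ be a branching subgroup of $G$, let $S\subseteq\Aut(X^*)$, and let $s\mapsto\bar s$ be a map $S\to G$ such that $s$ and $\bar s$ agree on $X$. Assume that each section $s|_x$, $x\in X$, is given by a group word in $S$ and constants from $G$, which becomes an element of $\bar s|_xK$ when every letter $t\in S$ is replaced by $\bar t$. Then $s\in\bar sK$ for all $s\in S$.
\end{lemma}

\begin{proof}
Suppose that each $s\in S$ agrees on level $n$ with an element of $\bar sK$. Substitute these elements into the given words and use the results as the new sections of $\bar s$. This gives an element of $\bar sK$ that agrees with $s$ on level $n+1$. The claim follows by induction, since $\bar sK$ is closed.
\end{proof}

\begin{theorem}[{Bondarenko and Samoilovych~\cite[Theorem~1]{BS}}]\label{t:bs}
A level-transitive finitely constrained group $G$ with patterns of size $d$ is topologically finitely generated if and only if $G_{n-1}\leq (G_{d-1})'G_n$ for some $n\geq d$.
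\end{theorem}

From now until Subsection~\ref{s:example}, the group $G$ is as in Theorem~\ref{t:main}, and
\[
 K=G_{d-1},\qquad U=\overline{K'},\qquad Q=G/U.
\]
Applying the maps $\delta_x$ to the inclusion in Theorem~\ref{t:bs} gives $G_j\leq K'G_{j+1}$ for all $j\geq n-1$. Hence $U$ is open, and so it is a branching subgroup. Beyond the hypotheses on $G$, we will use only that $K$ and $U=\overline{K'}$ are branching. This remains true when $X$ is replaced by a power, as will be done several times without changing $K$ and $U$.

\begin{lemma}\label{l:gauge}
After conjugating $G$, $K$ and $U$ by some $\alpha\in\Aut(X^*)$ and passing to a power of the alphabet, we may assume that
\begin{equation}\label{e:star}
 \text{for every coset $q\in Q$ and every $x\in X$, some $g\in q$ has $g|_x\in U$.}
\end{equation}
If $G$ is super strongly fractal, we may take $\alpha=1$.
\end{lemma}

\begin{proof}
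Choose $n$ with $|X|^n\geq|Q|^3$, and let $G$ act on $X^n\times Q$ by $g(v,q)=(g(v),g|_vq)$. There are at most $|Q|$ orbits of $G$, hence at most $|Q|^2$ orbits of $U$. Each of the latter projects onto a $U$-orbit in $X^n$, which has at least $|Q|^2$ elements. We can therefore choose $t_v\in G$, for $v\in X^n$, so that every $U$-orbit contains a point $(v,t_vU)$. For $q\in Q$ and $v\in X^n$, the images of $(v,t_vU)$ under the elements of $q$ form a $U$-orbit. Thus some $g\in q$ satisfies $t_{g(v)}^{-1}\,g|_v\,t_v\in U$.

Define $\alpha$ by $\alpha(vu)=v\,t_v(\alpha(u))$ for $v\in X^n$. Then
\[
 (\alpha^{-1}g\alpha)|_v=\alpha^{-1}t_{g(v)}^{-1}\,g|_v\,t_v\alpha,
 \qquad
 \delta_v(\alpha^{-1}k\alpha)=\alpha^{-1}\delta_v(t_vkt_v^{-1})\alpha .
\]
So, over $X^n$, the group $\alpha^{-1}G\alpha$ is self-similar, the conjugates of $K$ and $U$ are branching, and~\eqref{e:star} holds.

If $G$ is super strongly fractal, choose instead $n\geq 1$ with $G_n\leq U$. Given $g\in q$ and $v\in X^n$, there is $k\in G_n$ with $k|_v=(g|_v)^{-1}$, and then $(gk)|_v=1$.
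\end{proof}

We assume~\eqref{e:star} from now on.

\subsection{Admissible subgroups}

\begin{definition}
A subgroup $\Gamma\leq G$ is \emph{admissible} if it is an automaton group, its elements are thin, and $\Gamma U=G$. For such a group, put
\[
 \Gamma^{(n)}=\{\,g\in G\mid g|_v\in\Gamma\text{ for all }v\in X^n\,\},
 \qquad
 \Gamma^\infty=\bigcup_{n\geq0}\Gamma^{(n)} .
\]
\end{definition}

The union is increasing, and $\Gamma^\infty$ is essentially the countable group constructed in~\cite{S11}. It is self-similar, its elements are thin and finite-state, and a nucleus of $\Gamma$ is a nucleus of $\Gamma^\infty$. It does not change when $X$ is replaced by a power, and the maps $\delta_v$ preserve $\Gamma^\infty\cap K$. Each $\Gamma^{(n)}$ is admissible, as its subgroup $\Gamma^{(n)}\cap U^{X^n}=(\Gamma\cap U)^{X^n}$ has finite index and is finitely generated.

To \emph{round} $g\in G$ on level $n$ is to replace each section on that level that is not in $\Gamma$ by an element of $\Gamma$ from the same $U$-coset. The result lies in $\Gamma^{(n)}\cap gU^{X^n}$. In particular, $H=\Gamma^{(n)}\cap K$ satisfies $HU^{X^n}=K$. Hence $H'U^{X^n}=U$, and therefore
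\begin{equation}\label{e:dagger}
 \Gamma^{(n)}\cap U=(\Gamma^{(n)}\cap K)'\,(\Gamma\cap U)^{X^n}.
\end{equation}

Choose a finite set $T\subseteq\Gamma$ that is closed under sections, contains $1$, meets every coset of $U$, and contains a nucleus if $\Gamma$ is contracting. Choose a word $z$ that kills the product set $TT$. By lengthening $z$ we may assume that $K$ does not fix it. We call $(T,z)$ a \emph{reset pair} for $\Gamma$. By the chain rule,
\begin{equation}\label{e:reset}
 \text{every word that has a subword $t(z)$, with $t\in T$, kills $T$.}
\end{equation}

\begin{lemma}\label{l:straight}
Let $g\in K$ and $A\subseteq X^n$, and assume that the vertices $g^i(x)$, for $x\in A$ and $|i|\leq\ell$, are pairwise distinct. Some conjugate $s$ of $g$ by an element of $K^{X^n}$ satisfies $s^i|_x\in T$ for all such $x$ and $i$.
\end{lemma}

\begin{proof}
If $k\in K^{X^n}$ has trivial sections on $A$, then $(kg^ik^{-1})|_x=k|_{g^i(x)}\,g^i|_x$. The sections $k|_{g^i(x)}\in K$, for $i\neq0$, can be chosen independently.
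\end{proof}

\section{Null fixed-point proportion yields a contracting subgroup}\label{s:random}

\begin{proposition}\label{p:start}
After passing to a power of the alphabet, $G$ has an admissible subgroup. If the fixed-point proportion of $G$ is $0$, it has a contracting admissible subgroup.
\end{proposition}

The argument for the next lemma is adapted from Ab\'ert and Vir\'ag~\cite{AV}.

\begin{lemma}\label{l:girth}
Assume that the fixed-point proportion of $G$ is $0$. For every $L$ there are $m$ and elements $g_q\in q$, for $q\in Q\setminus\{1\}$, such that no nonempty reduced word of length at most $L$ in the $g_q$ fixes a vertex on level $m$.
\end{lemma}

\begin{proof}
Choose the $g_q\in q$ independently according to Haar measure. By compactness, it is enough to show that each nonempty reduced word $w$ almost surely fixes no ray. We use induction on the length of $w$.

Let $A_m$ be the event that no shorter nonempty reduced word fixes a vertex on level $m$. By induction, $\bigcup_mA_m$ has probability $1$. Condition on values of the $g_q$ modulo $U^{X^m}$ for which $A_m$ holds. The sections $g_q|_v$, $v\in X^m$, are then independent, and each is uniform in a coset of $U$. If $w$ fixes $v\in X^m$, then the closed path traced by $w$ from $v$ in the Schreier graph is simple, and it uses no edge twice. Thus $w|_v$ is uniform in a coset of $U$, and almost surely it fixes no ray.
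\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:start}]
If $Q$ is trivial, take the trivial group. Otherwise, any $n\geq1$ and any elements $f_q\in q$, with $f_1=1$, define an automaton over $X^n$ with states $t_q$, $q\in Q$. The state $t_q$ acts on $X^n$ as $f_q$ does, and its section at $y\in X^n$ is $t_{q'}$, where $q'=f_q|_yU$. We have $t_1=1$, and $t_q\in q$ by Lemma~\ref{l:recursion}. If each state has the section $t_1$ at some letter, then all states are thin and they generate an admissible group. By~\eqref{e:star}, this can be arranged with $n=1$, which proves the first claim.

For the second claim we choose the $f_q$ at random. By~\eqref{e:star}, there is $\theta<1$ such that, for all $q$ and $x$, a Haar random $g\in q$ has $g|_x\notin U$ with probability at most $\theta$. Define random elements $\gamma_k(q)\in q$ as follows. Let $\gamma_0(1)=1$, and let $\gamma_0(q)$ be Haar random in $q$ for $q\neq1$. To obtain $\gamma_{k+1}(q)$, take $g=\gamma_0(q)$ and replace each section $g|_x$, $x\in X$, by an independent copy of $\gamma_k(g|_xU)$. Then $\gamma_k(1)=1$, and $\gamma_k(q)^{-1}$ is distributed as $\gamma_k(q^{-1})$. By induction,
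\begin{equation}\label{e:theta}
 \Pr\bigl(\gamma_k(q)^{\pm1}|_u\neq1\bigr)\leq\theta^k\qquad\text{for }u\in X^k.
\end{equation}

Put $D=2|Q|$. Choose $k$ with $D\theta^k\leq1/2$, then $L$ with $3|X|^kL^22^{-L}\leq1$, and then $m$ and $g_q$ as in Lemma~\ref{l:girth}. For $q\neq1$, obtain $f_q$ from $g_q$ by replacing each section $g_q|_v$, $v\in X^m$, by an independent copy of $\gamma_k(g_q|_vU)$. Thus there is one independent random variable for each edge of the Schreier graph of the $g_q$ on $X^m$.

A reduced word of length $L$ in the $f_q$, together with a vertex $v\in X^m$, determines a path with $L$ distinct edges in that graph. Call the path \emph{bad} if there is $u\in X^k$ such that all $L$ factors in the chain rule for the section of the word at $vu$ are nontrivial. Expose the variables on the edges of the path in order. For fixed $u$, the vertex at which the next section is taken is determined by the variables already exposed. So, by~\eqref{e:theta}, the path is bad with probability at most $|X|^k\theta^{kL}$.

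Each path shares an edge with at most $L^2D^L$ paths, itself included. The local lemma~\cite[Corollary~5.1.2]{AS} states that finitely many events of probability at most $p$, each mutually independent of all but at most $b$ of the others, can all be avoided if $ep(b+1)\leq1$. By the choice of $k$ and $L$, there is an outcome with no bad path.

Use this outcome to define the states $t_q$ over $X^{m+k}$. A section of a word in the states is a word of no greater length. If the word is reduced and has length at least $L$, then each of its sections at a letter contains a factor $t_1$, and so is strictly shorter. Hence the group is contracting. Applying this to the word $t_q^L$ shows that $t_q$ has the section $t_1$ at some letter, so the group is admissible.
\end{proof}

\section{Limits of commutators become products of commutators}\label{s:commutator}

This section is devoted to the following result, which will control the abelianization of the final group.

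\begin{proposition}\label{p:commutator}
Let $\Gamma$ be admissible. After passing to a power of the alphabet, there is an admissible group $\Delta\geq\Gamma$, contracting if $\Gamma$ is contracting, such that
\[
 \Delta\cap U\leq(\Delta^\infty\cap K)'.
\]
\end{proposition}

Fix a reset pair $(T,z)$ for $\Gamma$, and put $K_0=\Gamma^\infty\cap K$. Let $Z$ be the abelianization of $\Gamma\cap U$. The finite group $Q\cong\Gamma/(\Gamma\cap U)$ acts on $Z$ by conjugation. Fix a finite generating set $R$ of $\Gamma\cap U$ whose image in $Z$ is invariant under $Q$ and under inversion.

\subsection{Sparse representatives modulo commutators}

\begin{lemma}\label{l:sparse}
There are $n>|z|$, pairwise disjoint sets $V_r\subseteq X^{n-|z|}z$ for $r\in R$, and elements $r^v\in R$ for $v\in V_r$, such that
\[
 r\in K_0'\prod_{v\in V_r}\delta_v(r^v)\qquad\text{for all }r\in R.
\]
\end{lemma}

\begin{proof}
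For a given $n$, put $H=\Gamma^{(n)}\cap K$, $D=(\Gamma\cap U)^{X^n}$ and $C=D/[D,H]$. The orbits of $H$ on $X^n$ are those of $K$, so there are at most $[G:K]$ of them. By~\eqref{e:conj}, the group $C$ is a direct sum with one summand for each orbit $O$. After a vertex of $O$ is chosen, the summand is the group of coinvariants of $Z$ under a subgroup of $Q$, namely the image of the sections at that vertex of its stabilizer in $H$.

Give each summand the word length with respect to the image of $R$, and give $C$ the sum of these lengths. By the choice of $R$, each generator of the summand for $O$ is represented by some $\delta_v(r')$ with $r'\in R$, where $v\in O$ may be prescribed arbitrarily. Only finitely many groups occur as summands as $n$ varies, and they are finitely generated and abelian. Hence there is a constant $c_1$, independent of $n$, such that
\[
 \|u\|_C\leq c_1\bigl(1+\|u^E\|_C/E\bigr)\qquad\text{for all }u\in C,\ E\geq1.
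\]

Let $r\in R$. By~\eqref{e:dagger}, $r\in H'u$ for some $u\in D$. The subgroup $C$ is central of finite index $E=[H:D]$ in $H/[D,H]$, so the transfer homomorphism $H/[D,H]\to C$ is the map $g\mapsto g^E$. It is trivial on $H'$, so $u^E=r^E$ in $C$. Fix a word length on $\Gamma$. Since $\Gamma\cap U$ has finite index in $\Gamma$, there is a constant $c_2$, independent of $n$, such that
\[
 \|r^E\|_C\leq c_2\sum_{v\in X^n}\bigl\|r^E|_v\bigr\|_\Gamma\leq c_2E\sum_{v\in X^n}\bigl\|r|_v\bigr\|_\Gamma .
\]
The last sum is $o(|X|^n)$, because $r$ is thin and finite-state. Therefore $\|u\|_C=o(|X|^n)$.

The number of $K$-orbits on $X^n$ is bounded and nondecreasing, so it is constant from some level $n_0$ on. For large $n$, each orbit thus contains a set $vX^{n-n_0}$, and so at least $|X|^{n-n_0-|z|}$ words that end in $z$. For large $n$, this is enough room to represent all the generators needed, for all $r\in R$, at distinct vertices ending in $z$. Finally, $H'\leq K_0'$.
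\end{proof}

Fix these data and put $V=\bigcup_rV_r$. Define sets $V_r(k)\subseteq V^k$ and elements $r^v$ for $v\in V_r(k)$ by
\[
 V_r(1)=V_r,\qquad V_r(k+1)=\{\,vv'\mid v\in V_r(k),\ v'\in V_{r^v}\,\},\qquad r^{vv'}=(r^v)^{v'}.
\]
For each $k$ the sets $V_r(k)$ are pairwise disjoint. Let $\nu$ bound the number of commutators of elements of $K_0$ needed in Lemma~\ref{l:sparse}. Since $\prod_v\delta_v([f_v,g_v])=[\prod_v\delta_v(f_v),\prod_v\delta_v(g_v)]$ for vertices $v$ on a common level, induction gives
\begin{equation}\label{e:iterate}
 r=\bigl(\text{a product of $k\nu$ commutators in $K_0$}\bigr)\prod_{v\in V_r(k)}\delta_v(r^v).
\end{equation}
The number of commutators grows linearly in $k$. The next lemma provides an exponentially growing amount of room in which to store them.

\begin{lemma}\label{l:tracks}
Let $m\geq1$ and $\ell=2^{m-1}-1$. There is $s\in K_0$ such that the vertices $s^i(x)$, for $x\in V^{m+1}$ and $|i|\leq\ell$, are pairwise distinct and kill $T$, and $s^i|_x=1$ for all such $x$ and $i$.
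\end{lemma}

\begin{proof}
Since $K$ does not fix $z$, every coset of $K$ contains an element that moves $z$. By changing sections on level $n-|z|$, we see that every coset of $K$ contains an element $f$ with $f(V)\cap V=\emptyset$.

We claim that some $g\in K$ satisfies $g^i(V^m)\cap V^m=\emptyset$ for $0<i<2^m$. This is vacuous for $m=0$. Given such a $g$, let $i(x)\geq2^m$ be the first return time of $x\in V^m$ to $V^m$. Replacing $g$ by $g\prod_{x\in V^m}\delta_x(k_x)$, with $k_x\in K$, multiplies $g^{i(x)}|_x$ by $k_x$ on the right. We can thus arrange that each of these sections moves $V$ off itself. A vertex of $V^{m+1}$ then returns to $V^{m+1}$ only after its prefix has returned to $V^m$ at least twice. This proves the claim.

Apply Lemma~\ref{l:straight} with $A=V^m$, and round the result on the level of $V^m$. Rounding does not change the sections along the orbit segments, which already lie in $\Gamma$. We obtain $s\in K_0$ with $s^i|_x\in T$ for $x\in V^m$ and $|i|\leq\ell$. Since the words in $V$ end in $z$, the assertions follow from~\eqref{e:reset}.
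\end{proof}

\subsection{Proof of Proposition~\ref{p:commutator}}

A long product of commutators can be rewritten as a product of two when its support has many disjoint translates; see Burago, Ivanov and Polterovich~\cite{BIP}. We use a self-referential form of this idea, in which the two resulting commutators are themselves among the factors being rewritten.

\begin{proof}[Proof of Proposition~\ref{p:commutator}]
\textbf{Coordinates.} Put $N=(2m+2)\nu+3$ and $J=2000+4N$, where $m$ is so large that $\ell=2^{m-1}-1\geq J+2$. Take $s$ from Lemma~\ref{l:tracks}. The new alphabet is $\mathcal X=X^{n(2m+2)}$. Put $\Omega_r=V_r(2m+2)\subseteq\mathcal X$. For $u=xx'\in\Omega_r$, with $x,x'\in V^{m+1}$, and for $|i|,|j|\leq\ell$, write
\[
 u\pt{i,j}=s^i(x)\,s^j(x').
\]
These letters are pairwise distinct, and they kill $T$. Put
\[
 \sigma_{r,i}=\prod_{x\in V_r(m+1)}\delta_{s^i(x)}(s),\qquad
 a_r=\sigma_{r,-1}^{-2},\qquad b_r=\sigma_{r,1}.
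\]
These elements lie in $K_0$. Within the range of the coordinates, $s$ adds $1$ to $i$. The element $\sigma_{r,i}$ adds $1$ to $j$ on the letters $u\pt{i,j}$ with $u\in\Omega_r$, and fixes the other letters that have coordinates. All of this happens with trivial sections. Define
\[
 e_r=[s,a_r][s^{-1},b_r]=a_r^{-1}b_r^{-1}\sigma_{r,0}^{-1},
 \qquad
 \tilde r=e_r\prod_{u\in\Omega_r}\delta_{u\pt{0,J}}(r^u).
\]
The last product is the conjugate of $\prod_{u\in\Omega_r}\delta_u(r^u)$ by $\sigma_{r,0}^J$. So, by~\eqref{e:iterate}, the element $\tilde r^{-1}r$ is a product $[p_1,q_1]\cdots[p_N,q_N]$ of $N$ commutators in $K_0$.

\smallskip
\textbf{The new generator.} Let $w$ be an unknown and put $\rho_r=[w,a_r][w^{-1},b_r]$. For $r\in R$, let $c^r_1,\dots,c^r_J$ be the sequence
\begin{gather*}
 \underbrace{w,\ a_r,\ w^{-1},\ a_r^{-1},\ w^{-1},\ b_r,\ w,\ b_r^{-1},\ 1,\ \dots,\ 1}_{2000\text{ terms}},\\
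 p_1,\ q_1,\ p_1^{-1},\ q_1^{-1},\ \dots,\ p_N,\ q_N,\ p_N^{-1},\ q_N^{-1}.
\end{gather*}
It consists of blocks of the form $p,q,p^{-1},q^{-1}$. For $1\leq j\leq J$, put
\[
 \omega^r_j=c^r_1\cdots c^r_j,\qquad
 \eta^r_j=\begin{cases}c^r_j,& j\equiv1,2\pmod4,\\ 1,&\text{otherwise,}\end{cases}
\]
and let $c^r_j=\omega^r_j=\eta^r_j=1$ for all other integers $j$. Then $\omega^r_J=\rho_r\tilde r^{-1}r$, and
\begin{equation}\label{e:differences}
 (\eta^r_{j-2})^{-1}\eta^r_j=c^r_j\quad\text{for all }j,
 \qquad
 (\omega^r_{j-1})^{-1}\omega^r_j=c^r_j\quad\text{for }j\neq J+1 .
\end{equation}
Define $w$ by
\[
 w=\kappa s\kappa^{-1},\qquad
 \kappa=\prod_{r\in R}\ \prod_{u\in\Omega_r}\ \prod_{j=1}^J
 \delta_{u\pt{-1,j}}\bigl(\eta^{r^u}_j\bigr)\,\delta_{u\pt{1,j}}\bigl(\omega^{r^u}_j\bigr).
\]
This prescribes the action of $w$ on $\mathcal X$ and gives its sections as words in $w$ and constants, so it defines a unique automorphism. By Lemma~\ref{l:recursion}, with $\bar w=s$, we have $w\in K$.

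\smallskip
\textbf{The relations $\rho_r=\tilde r$.} Fix $r$, write $\sigma=\sigma_{r,0}$, and put
\[
 C_i=\prod_{u\in\Omega_r}\prod_{j=1}^J\delta_{u\pt{i,j}}\bigl(c^{r^u}_j\bigr),
 \qquad
 D_i=\prod_{u\in\Omega_r}\delta_{u\pt{i,J+1}}\bigl(\omega^{r^u}_J\bigr).
\]
By~\eqref{e:differences},
\begin{equation}\label{e:ab}
 \kappa^{-1}a_r\kappa=a_rC_{-1},\qquad \kappa^{-1}b_r^{-1}\kappa=b_r^{-1}C_1D_1^{-1}.
\end{equation}
Conjugation by $s$ and by $s^{-1}$, respectively, carries these two elements to the subtrees at the vertices of $V_r(m+1)$, where $\kappa$ is trivial. Hence $wa_rw^{-1}=\sigma^{-2}C_0$ and $w^{-1}b_rw=D_0C_0^{-1}\sigma$. Both commute with $a_r$ and $b_r$, and $C_0$ commutes with $D_0$. Therefore
\[
 \rho_r=a_r^{-1}b_r^{-1}\sigma^{-2}D_0\,\sigma
 =e_r\prod_{u\in\Omega_r}\delta_{u\pt{0,J}}\bigl(\omega^{r^u}_J\bigr).
\]
If $\rho_r$ and $\tilde r$ agree on $\mathcal X^k$ for all $r$, then $\omega_J^r$ and $r$ agree on $\mathcal X^k$ for all $r$. The last formula then shows that $\rho_r$ and $\tilde r$ agree on $\mathcal X^{k+1}$. By induction,
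\begin{equation}\label{e:relation}
 [w,a_r][w^{-1},b_r]=\tilde r\qquad\text{for all }r\in R.
\end{equation}
In particular, $\omega_j^r\in K_0$ for $j\geq8$. So the sections of $\kappa$ at letters lie in $K_0$, except possibly at the letters $u\pt{\pm1,j}$ with $1\leq j\leq7$. Call these letters \emph{special}.

\smallskip
\textbf{Contraction.} We check the assumption of Lemma~\ref{l:contraction} over $\mathcal X$, with
\[
 \Lambda=\Gamma^\infty,\qquad S=\{w\}\cup\{a_r,b_r\mid r\in R\},\qquad L=200,
\]
and with $Y$ the set of letters $u\pt{i,j}$ with $|i|,|j|\leq1000$. This is a proper subset of $\mathcal X$, and its letters kill $T$.

Let $g$ be given by a reduced word of length $k=\|g\|\leq400$ in $S$, and let $g|_y\notin\Lambda$. Then the path traced by the word from $y$ visits a special letter. So the whole path lies in $Y$, with a single value of $u$. Write $g=\kappa\hat g\kappa^{-1}$, where $\hat g$ is the same word in $s$, $\kappa^{-1}a_r\kappa$ and $\kappa^{-1}b_r\kappa$. The sections of $\kappa$ on $Y$ lie in $\langle S\rangle$ and have length at most $8$.

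Let $u\in\Omega_r$. By~\eqref{e:ab}, each factor of $\hat g$ contributes to $\hat g|_y$ either $1$ or an element of $S^{\pm1}$. A nontrivial contribution can come only from $a_r^{\pm1}$ on one of eight edges with $i=-1$, or from $b_r^{\pm1}$ on one of eight edges with $i=1$. Only $w^{\pm1}$ changes $i$, and the word is reduced. So nine consecutive factors with nontrivial contributions would all be equal and would traverse nine different edges, which is impossible. Hence
\[
 \bigl\|g|_y\bigr\|\leq16+k-\lfloor k/9\rfloor\leq\max(200,k-1),
\]
as required.

Let $\Delta=\langle\Gamma^{(h)},w\rangle$, where $h$ is so large that $\Gamma^{(h)}$ contains $s$ and all constants in the sequences $c^r$. Then $\Delta$ is finitely generated and self-similar over $\mathcal X$, and $\Delta\leq\langle\Lambda,S\rangle$. By Lemma~\ref{l:contraction}, it is admissible, and it is contracting if $\Gamma$ is.

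\smallskip
\textbf{Commutators.} Put $K_1=\Delta^\infty\cap K$. It contains $K_0$, $w$ and $\kappa$. By~\eqref{e:relation} and $r\in\tilde rK_0'$, we have $R\subseteq K_1'$, that is, $\Gamma\cap U\leq K_1'$. The maps $\delta_v$, $v\in\mathcal X^*$, preserve $K_1'$, so~\eqref{e:dagger} gives $\Gamma^\infty\cap U\leq K_1'$. Finally, $w=[\kappa,s]s$ shows that $\Delta\leq\Gamma^\infty K_1'$. Since $K_1'\leq U$, we conclude that $\Delta\cap U\leq(\Gamma^\infty\cap U)K_1'=K_1'$.
\end{proof}

\section{The automaton group can be made regular branch and just infinite}\label{s:branch}

\subsection{A criterion for branching}

The next lemma is a self-referential form of the embedding trick of B.~H.~Neumann and H.~Neumann~\cite{NN}. A related use of commutators of elements with almost disjoint supports appears in~\cite{BS}. Given $N$, put $n_i=10\cdot2^i$ for $1\leq i\leq N$, and $\ell(N)=n_N+10$.

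\begin{lemma}\label{l:branch}
Let $\Gamma$ be a self-similar group that is transitive on $X$, and let $M=\langle k_1,\dots,k_N\rangle$ be a normal subgroup of finite index. Assume that $X$ contains distinct letters $\pt{i,j}$, for $|i|,|j|\leq\ell(N)$, and that, within this range, elements $s_1,s_2\in M$ add $1$ to $i$ and to $j$, respectively, with trivial sections. Put
\[
 \lambda=\prod_{i=1}^N\delta_{\pt{n_i,0}}(k_i),\qquad c=[[\lambda,s_2],s_1],
\]
and assume that $c\in M$. Then the following hold.
\begin{enumerate}
\item $(M')^X\leq M'$ and $[M',M]^X\leq M''$.
\item If $E\geq1$ and $s_1^E\in M^X$ or $s_2^E\in M^X$, then $c^E\in M'$.
\item If $\Gamma$ is level-transitive and $M/M'$ is finite, then $\Gamma$ is just infinite and regular branch over $M'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $c$ fixes all letters. Its sections are $k_i$ at $\pt{n_i,0}$ and $\pt{n_i+1,1}$, and $k_i^{-1}$ at $\pt{n_i+1,0}$ and $\pt{n_i,1}$, and they are trivial at the other letters. In particular, $c=[[\lambda,s_1],s_2]$ as well.

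(1) Let $o=\pt{0,0}$, $g_i=s_1^{-n_i}cs_1^{n_i}$ and $g_i^*=(s_1s_2)^{-1}g_is_1s_2$. Both $g_i$ and $g_i^*$ lie in $M$ and have section $k_i$ at $o$. If $g_i$ and $g_j^*$ both have nontrivial sections at a letter, then its second coordinate is $0$ and its first coordinate is $n_a-n_i=n_b-n_j$ for some $a$ and $b$. For $i\neq j$ this forces $a=i$ and $b=j$. Hence $[g_i,g_j^*]=\delta_o([k_i,k_j])$ for $i\neq j$. Conjugating by words in the $g_i$ gives $\delta_o(M')\leq M'$.

The elements $[g_i,s_2^2]\in M'$ also fix $o$ and have section $k_i$ there. Taking commutators of $\delta_o(M')$ with words in them gives $\delta_o([M',M])\leq M''$. By~\eqref{e:conj} and transitivity, both inclusions hold with any letter in place of $o$.

(2) Write $c=[\mu,s]$, where $s\in\{s_1,s_2\}$ satisfies $s^E\in M^X$, and $\mu\in M^X$. Modulo $M'$, the power $c^E$ is equal to
\[
 \prod_{j=0}^{E-1}s^jcs^{-j}=[\mu,s^E]\in(M')^X\leq M'.
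\]

(3) By (1), the group $\Gamma$ is regular branch over $M'$. The group $M/[M',M]$ is finitely generated and nilpotent with finite abelianization, so it is finite. Thus $[M',M]^X$ has finite index in $\Gamma$, and by (1) so does $M''$. Hence all the subgroups $(M'')^{X^n}$ have finite index in $\Gamma$, and Lemma~\ref{l:normal} applies with $H=M'$.
\end{proof}

A tree automorphism is a \emph{$p$-element} if it generates a pro-$p$ group, or equivalently if all its cycles on vertices have $p$-power length.

\begin{lemma}\label{l:p-element}
Assume that $K$ contains a nontrivial $p$-element. For every $\ell$ there are a $p$-element $g\in K$ and a vertex $y$ such that the vertices $g^i(y)$, $|i|\leq\ell$, are distinct and $g^i|_y=1$ for $|i|\leq\ell$.
\end{lemma}

\begin{proof}
Let $k\in K$ be a nontrivial $p$-element, and let a $p$-element $g\in K$ have a cycle of length $a$ through a vertex $v$. If $g^a|_v\neq1$, then $g$ has a longer cycle. Otherwise $g\delta_v(k)$ is a $p$-element whose $a$th power has section $k$ at $v$, so it has a longer cycle. We may therefore assume that $a>2\ell$. Take a reset pair $(T,z)$ for an admissible group, apply Lemma~\ref{l:straight} with $A=\{v\}$, and put $y=vz$.
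\end{proof}

\subsection{Proof of Theorems~\ref{t:main} and~\ref{t:contracting}}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:contracting}]
Super strongly fractal groups have fixed-point proportion $0$, by a theorem of Fari\~na-Asategui and Radi~\cite[Theorem~1]{FR}. The fixed-point proportion is unchanged by conjugation and by passing to a power of the alphabet. The only conjugation we make is the one in Lemma~\ref{l:gauge}.

By Propositions~\ref{p:start} and~\ref{p:commutator}, we may assume that $G$ has an admissible subgroup $\Delta$ with $\Delta\cap U\leq K_1'$, where $K_1=\Delta^\infty\cap K$. If the fixed-point proportion is $0$, we may assume that $\Delta$ is contracting. Since $\Delta\cap U$ is finitely generated, some $\Delta^*=\Delta^{(j)}$ satisfies
\begin{equation}\label{e:deltastar}
 \Delta\cap U\leq(\Delta^*\cap K)'.
\end{equation}

\smallskip
\textbf{Construction of $\Gamma$.} Let $(T,z)$ be a reset pair for $\Delta$. Let $\Delta^*\cap K$ be generated by $N_0$ elements, and let $K$ be topologically generated by $e$ elements. Put $N=N_0+(e+3)|T|$ and $\ell=\ell(N)$.

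Choose primes $p_1$ and $p_2$ such that $K$ has a nontrivial $p_1$-element and a nontrivial $p_2$-element. If $G$ is not virtually pro-$p$ for any $p$, choose them distinct. Let $g_1,y_1$ and $g_2,y_2$ be given by Lemma~\ref{l:p-element} for these primes. Put $n=|zy_1y_2|$ and $\mathcal X=X^n$, and let
\[
 \pt{i,j}=z\,g_1^i(y_1)\,g_2^j(y_2)\in\mathcal X\qquad\text{for }|i|,|j|\leq\ell .
\]
Round on level $n$, with respect to $\Delta$, the elements
\[
 \delta_z(g_1),\qquad \prod_{|i|\leq\ell}\delta_{zg_1^i(y_1)}(g_2),
\]
and the $e$ topological generators of $K$. Call the results $s_1,s_2,f_1,\dots,f_e\in K_1$. Then $s_1$ and $s_2$ are supported in the subtree at $z$, and they act on the letters $\pt{i,j}$ as in Lemma~\ref{l:branch}. Their orders $E_1$ and $E_2$ modulo $K^{\mathcal X}$ are powers of $p_1$ and $p_2$, respectively. The $f_i$ generate $K$ modulo $U^{\mathcal X}$.

Let $h$ be an unknown. Let $k_1,\dots,k_N$ list the $N_0$ generators of $\Delta^*\cap K$ and the conjugates $tgt^{-1}$, for $t\in T$ and $g\in\{f_1,\dots,f_e,s_1,s_2,h\}$. Form $\lambda$ as in Lemma~\ref{l:branch}, and define $h$ by the recursion
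\[
 h=\kappa s_1\kappa^{-1},\qquad\kappa=[\lambda,s_2].
\]
By Lemma~\ref{l:recursion}, with $\bar h=s_1$, we have $h\in K$. Put
\[
 \Gamma=\langle\Delta^*,f_1,\dots,f_e,s_1,s_2,h\rangle,\qquad M=\Gamma\cap K.
\]
From now on the alphabet is $\mathcal X$. The group $\Gamma$ is self-similar, and it is transitive on $\mathcal X$ because $\Gamma U^{\mathcal X}=G$. Since $\Delta^*=(\Delta^*\cap K)T$, the subgroup $\langle k_1,\dots,k_N\rangle$ is normal in $\Gamma$, and hence it equals $M$. Also $c=hs_1^{-1}\in M$. Thus Lemma~\ref{l:branch} applies.

\smallskip
\textbf{Finite states and contraction.} Apply Lemma~\ref{l:contraction} with $\Lambda=\Delta^\infty$, $S=\{tht^{-1}\mid t\in T\}$, $L=1$, and
\[
 Y=\{\,t(\pt{i,j})\mid t\in T,\ |i|\leq\ell,\ j\in\{0,1\}\,\}.
\]
This is a proper subset of $\mathcal X$, and its letters kill $T$ by~\eqref{e:reset}. Since $z$ kills $T$, we have $tht^{-1}=\delta_{t(z)}(h|_z)$, so distinct elements of $S$ have disjoint supports. Hence, if $\|g\|\leq2$, a nontrivial section of $g$ at a letter occurs at a letter $t(y)$, where $t\in T$ and $y$ begins with $z$, and it is equal to
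\[
 h^a|_y=\kappa|_{s_1^a(y)}\;s_1^a|_y\;(\kappa|_y)^{-1}\qquad\text{for some }1\leq|a|\leq2 .
\]
If this is not in $\Lambda$, then $y$ or $s_1^a(y)$ is one of the letters $\pt{n_i,0}$, $\pt{n_i,1}$. In that case $t(y)\in Y$, and the section is $k_i^{\pm1}$, which must belong to $S^{\pm1}$. So the assumption of the lemma holds. As $\Gamma\leq\langle\Lambda,S\rangle$, the group $\Gamma$ is an automaton group, and it is contracting if $\Delta$ is.

\smallskip
\textbf{Density.} Put $H_j=\Delta^{(j)}\cap K$, now over $\mathcal X$. By~\eqref{e:deltastar} and Lemma~\ref{l:branch}(1), we have $(\Delta\cap U)^{\mathcal X^j}\leq M'$ for all $j$. In particular,
\[
 H_1=\langle f_1,\dots,f_e\rangle(\Delta\cap U)^{\mathcal X}\leq M.
\]
If $j\geq1$ and $H_j\leq M$, then $H_j\cap U\leq M'$ by~\eqref{e:dagger}, and so
\[
 H_{j+1}=H_1(H_{j+1}\cap U^{\mathcal X})=H_1(H_j\cap U)^{\mathcal X}\leq M.
\]
Therefore
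\begin{equation}\label{e:K1}
 K_1\leq M\qquad\text{and}\qquad K_1\cap U\leq M'.
\end{equation}
Since $K_1$ is dense in $K$ and $\Gamma K=G$, the group $\Gamma$ is dense in $G$.

\smallskip
\textbf{Branching and just infiniteness.} We have $s_i^{E_i}\in\Gamma\cap K^{\mathcal X}\leq M^{\mathcal X}$. So $c^{E_1}$ and $c^{E_2}$ lie in $M'$, by Lemma~\ref{l:branch}(2). The finitely generated group $M$ is generated by $K_1$ and conjugates of $c$. Together with~\eqref{e:K1}, this shows that $M/M'$ is finite. By Lemma~\ref{l:branch}(3), the group $\Gamma$ is just infinite and regular branch.

\smallskip
\textbf{The congruence subgroup property.} If $p_1\neq p_2$, then $c\in M'$, so $M=K_1M'$. It follows that $M^{\mathcal X}\leq M$ and, by~\eqref{e:K1}, that $\Gamma\cap U=(K_1\cap U)M'=M'$. By Lemma~\ref{l:normal}, every nontrivial normal subgroup of $\Gamma$ contains, for some $j$, the subgroup
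\[
 (M')^{\mathcal X^j}=(\Gamma\cap U)^{\mathcal X^j}=\Gamma\cap U^{\mathcal X^j}.
\]
This subgroup contains a level stabilizer of $\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:example}}\label{s:example}

\begin{proof}[Proof of Theorem~\ref{t:example}]
Let $X=\{0,1,2\}^3$, and identify $X^n$ with $(\mathbb Z/3^n\mathbb Z)^3$ by ternary expansion. The affine group $\Delta=\mathbb Z^3\rtimes\SL_3(\mathbb Z)$ acts faithfully and level-transitively on $X^*$. The action is self-similar, and sections have the same linear part as the original map (compare~\cite{BrS}). Since $\Delta$ has property (T)~\cite{BHV}, its subgroups of finite index have finite abelianization. Let $B$ be the finitely constrained group defined by the patterns of size $3$ that occur in $\Delta$, and let $K=B_2$.

We first construct a topologically finitely generated, finitely constrained group $G$ with $\Delta\leq G\leq B$. Let $c$ be an unknown. Let $k_1,\dots,k_N$ list generators of $\Delta\cap K$ and the conjugates of $c$ by a transversal of $\Delta\cap K$ in $\Delta$ that contains $1$. Put $\ell=\ell(N)$, choose $n$ with $3^n>18\ell$, and let $\pt{i,j}=(9(i+\ell),9(j+\ell),0)\in X^n$. Let $s_1,s_2\in\Delta\cap K$ be the translations by $(9,0,0)$ and $(0,9,0)$. Define $c$ over $X^n$ by the recursion $c=[[\lambda,s_2],s_1]$ of Lemma~\ref{l:branch}. By Lemma~\ref{l:recursion}, with $\bar c=1$, we have $c\in K$.

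Lemma~\ref{l:branch} applies to $\Gamma=\langle\Delta,c\rangle$ and $M=\Gamma\cap K=\langle k_1,\dots,k_N\rangle$. By part (2), with $E=3^n$, the element $c$ has finite order modulo $M'$. As $\Delta\cap K$ has finite abelianization, $M/M'$ is finite. So $\Gamma$ is regular branch over $M'$, and its closure $G$ is finitely constrained over $X^n$.

We now work over $X$ again. Each element of $B$ acts on level $3$ as an affine map modulo $27$, and all its sections have the same linear part modulo $9$. Suppose that $f\in B$ acts on $X$ as a translation by $b\neq0$. Its linear part $F$ is congruent to $I$ modulo $3$, so $F^3\equiv I$ and $I+F+F^2\equiv3I$ modulo $9$. Hence $f^3$ fixes $X$, and its sections at letters again act on $X$ as the translation by $b$. By induction $f$ has a cycle of length $3^k$ for every $k$, so $f$ has infinite order.

Let
\[
 A=\begin{pmatrix}-1&0&0\\0&0&1\\0&1&1\end{pmatrix}\in\SL_3(\mathbb Z),
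 \qquad\text{so that}\qquad
 A^8=\begin{pmatrix}1&0&0\\0&13&21\\0&21&34\end{pmatrix}.
\]
Every dense subgroup of $G$ contains an element $g$ with linear part $A$ modulo $9$. Since $\det(A-I)=2$ is invertible modulo $3$, every section of $g$ fixes a letter, so $g$ fixes a ray. Let $v$ be a vertex on that ray. The element $(g|_v)^8$ fixes a letter, and its linear part is $I$ modulo $3$ but not modulo $9$. So it fixes all of $X$, and one of its sections at a letter acts on $X$ as a nonzero translation. Thus $g|_v$ has infinite order for every $v$ on the ray. The existence of such a fixed ray is preserved by conjugation and by passing to a power of the alphabet.

No element of a contracting group has such a ray. Indeed, if $\mathcal N$ is a nucleus and $v$ is a sufficiently deep vertex fixed by $g$, then $(g|_v)^j=g^j|_v\in\mathcal N$ for $0\leq j\leq|\mathcal N|$, and so $g|_v$ has finite order.
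\end{proof}

\end{document}
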